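\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\title{Sharp Asymptotic Formulas for the Real Power Sums\\ of the Number of Fibonacci Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_F(n)$ count the partitions of $n$ into distinct Fibonacci numbers, let $S_F^{(p)}(N):=\sum_{0\le n<N}r_F(n)^p$, and let $\varphi$ be the golden ratio. Sanna found the order of magnitude of $S_F^{(p)}(N)$ when $p$ is a positive integer.

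We give an asymptotic formula for $S_F^{(p)}(N)$, with an error term of the best possible order, for every real $p\ne0$. For $p>0$ it reads
\[
S_F^{(p)}(N)=N^{(\log\lambda_p)/\log\varphi}\,\Phi_p\Big(\frac{\log N}{\log\varphi}\Big)+O_p\big(N^{p/2}\big),
\]
where $\Phi_p$ is continuous, periodic, and nonconstant. The main term keeps this shape for $p>p_0=-2.478\ldots$, and becomes a multiple of $(\log N)^2$ at $p_0$ and of $\log N$ below $p_0$. We also prove that $\lambda_p-\varphi^{p/2}\sim(\varphi^2/\sqrt5)^p$ as $p\to+\infty$. The main tool is a Hermitian form, in general indefinite, for which the transfer operator of the Farey map is symmetric.
\end{abstract}

\section{Introduction}

Let $r_F(n)$ count the sets of distinct Fibonacci numbers whose sum is the integer $n\ge0$. Since $r_F(n)\ge1$, the power sum
\[
S_F^{(p)}(N):=\sum_{n=0}^{N-1}\big(r_F(n)\big)^p
\]
is defined for every real $p$. Put $\varphi:=(1+\sqrt5)/2$. After the cases $p=1$ and $p=2$ had been settled by Chow--Slattery~\cite{CS} and Chow--Jones~\cite{CJ}, Sanna~\cite{Sanna} proved that
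\begin{equation}\label{eq:sanna}
S_F^{(p)}(N)\asymp_p N^{(\log\lambda_p)/\log\varphi}\qquad(p=1,2,3,\dots)
\end{equation}
for certain numbers $\lambda_p>1$, and that $\lambda_p^{1/p}\to\varphi^{1/2}$. For $p=1$ an asymptotic formula with a periodic factor is known: see Dumont--Sidorov--Thomas~\cite{DST}, Feng--Liardet--Thomas~\cite{FLT}, Zhou~\cite{Zhou}, and Kempton~\cite{Kempton}.

Our first theorem replaces~\eqref{eq:sanna} by an asymptotic formula, covers all real exponents, and determines the size of the error. For a rational $x\in(0,1)$, let $q(x)$ be its denominator and $d(x)$ the sum of its partial quotients. Put
\[
G_p(z):=\sum_{x\in\mathbb{Q}\cap(0,1)}q(x)^p z^{2d(x)-1}=2^pz^3+2\cdot3^pz^5+2(4^p+5^p)z^7+\cdots.
\]
We have $G_p(1)=\zeta(-p-1)/\zeta(-p)-1$ for $p<-2$, and $G_p(1)=+\infty$ otherwise. Hence $G_p(1)=1$ for exactly one exponent $p=p_0=-2.478\ldots$\,. We leave aside the trivial case $p=0$.

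\begin{theorem}\label{thm:main}
Let $p\ne0$ be real, and let $N\to+\infty$ through the integers.
\begin{enumerate}
\item[(i)] If $p>p_0$, then there is a unique $\lambda_p>1$ with $G_p(1/\lambda_p)=1$, and there is a positive, continuous, nonconstant function $\Phi_p$ of period $1$ such that
\[
S_F^{(p)}(N)=N^{(\log\lambda_p)/\log\varphi}\,\Phi_p\Big(\frac{\log N}{\log\varphi}\Big)+O_p\big(E_p(N)\big),
\]
where
\[
E_p(N):=\begin{cases}
N^{p/2}&\text{if }p>0,\\
(\log N)^{-p}&\text{if }-1<p<0,\\
\log N/\log\log N&\text{if }p=-1,\\
\log N&\text{if }p_0<p<-1.
\end{cases}
\]
\item[(ii)] If $p=p_0$, then $G_p'(1)$ is finite and
\[
S_F^{(p)}(N)=\frac1{G_p'(1)}\Big(\frac{\log N}{\log\varphi}\Big)^2+O\big((\log N)^{4+p_0}\big).
\]
\item[(iii)] If $p<p_0$, then
\[
S_F^{(p)}(N)=\frac{\zeta(-p-1)}{2\zeta(-p)-\zeta(-p-1)}\,\frac{\log N}{\log\varphi}+O_p(1).
\]
\end{enumerate}
For no value of $p$ can the symbol $O$ be replaced by $o$.
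\end{theorem}

In particular, the ratio of the two sides of~\eqref{eq:sanna} never converges, as was shown in~\cite{CS} for $p=1$.

The numbers $\lambda_p$ and $p_0$ have appeared before in another form. The equation $G_p(z)=1$ gives the $L^p$-spectrum of the Bernoulli convolution associated with $\varphi$, by work of Lau--Ngai~\cite{LN} for $p>0$ and of Feng~\cite{Feng} in general, and that spectrum has a phase transition at a negative exponent~\cite{Feng,FO}. The constant in (iii) is the one suggested by Weinstein's count~\cite{Weinstein} of the solutions of $r_F(n)=k$.

Most of our effort goes into the error terms. As for digital sums in an integer base (see Dumas~\cite{Dumas}), a joint spectral radius, here $\varphi^{p/2}$, sets the natural size of the error, while any larger eigenvalue may add a secondary term. We show that $\lambda_p$ is the only such eigenvalue, for every real $p>0$. The starting point is the symmetry of the Farey transfer operator, which was exploited by Prellberg~\cite{Prellberg} and Bonanno--Graffi--Isola~\cite{BGI} for $p<0$, and by Speyer~\cite{Speyer} for positive integers $p$. For other positive $p$ the underlying form can be indefinite, and we control its negative part by a maximum principle.

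The same estimates sharpen the second result of~\cite{Sanna}.

\begin{theorem}\label{thm:lambda}
As $p\to+\infty$ through the real numbers, we have
\[
\lambda_p=\varphi^{p/2}+(1+o(1))\big(\varphi^2/\sqrt5\big)^p.
\]
\end{theorem}

\subsection*{Notation}
The symbols $O$, $o$, $\ll$, $\gg$, and $\asymp$ have their usual meanings. Before Section~\ref{sec:lambda} the exponent $p$ is fixed, implied constants may depend on it, and we write $S$, $G$, $\lambda$ for $S_F^{(p)}$, $G_p$, $\lambda_p$. We let $[s^i]g$ be the coefficient of $s^i$ in $g$, and $\delta_{ij}$ the Kronecker symbol.

\section{Preliminaries}

\subsection{Fibonacci representations and blocks}

Let $f_1:=1$, $f_2:=2$, and $f_{i+2}:=f_{i+1}+f_i$. With $\kappa:=\varphi^2/\sqrt5$, we have $|f_{i+1}-\kappa\varphi^i|<\varphi^{-i}$. Call a binary word \emph{admissible} if it does not contain $11$. By Zeckendorf's theorem, $y\mapsto[y]_F:=\sum_i y_if_{\ell-i+1}$ is an increasing bijection from the admissible words of length $\ell$, in lexicographic order, onto $\{0,\dots,f_{\ell+1}-1\}$. For such words, counting paths in Berstel's automaton~\cite{Berstel} (see~\cite[Sections~2.2 and~4]{Sanna}) gives
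\[
r_F([y]_F)=(1,0,0,0)\,V_{y_1}\cdots V_{y_\ell}\,(1,0,0,1)^{\mathsf T},
\]
where $V_0$ and $V_1$ send $(x_1,x_2,x_3,x_4)$ to $(x_1+x_3+x_4,x_3,x_2,0)$ and $(0,x_1+x_3,0,x_1)$, respectively.

We group the digits into the \emph{blocks} $L:=00$, $J:=010$, and $R:=10$. This is the discrete form of the second-order identities of Strichartz, Taylor, and Zhang used in~\cite{LN}. The blocks act on vectors $v=(a,b)$ by
\[
vL:=(a+b,b),\qquad vJ:=(a+b,a+b),\qquad vR:=(a,a+b),
\]
which is how the corresponding products of $V_0,V_1$ act on $(a,0,b,0)$. Put $\|v\|:=a+b$. The letter $w$ always denotes a concatenation of blocks, $|w|$ is its number of binary digits, and $v_w:=(1,0)w$. Every admissible word is uniquely of one of the forms $w$, $w1$, $w0$, $w01$, and if $v_w=(a,b)$ then
\begin{equation}\label{eq:rule}
r_F([w]_F)=r_F([w1]_F)=a,\qquad r_F([w0]_F)=r_F([w01]_F)=a+b.
\end{equation}
The quantity $\varphi\max(a,b)+\min(a,b)$ is multiplied by at most $\varphi$ under $L$ and $R$, and by at most $2<\varphi^{3/2}$ under $J$. Therefore
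\begin{equation}\label{eq:growth}
1\le\|v_w\|\ll\varphi^{|w|/2}.
\end{equation}

For $v=(a,b)$ with $a>0$ and $b\ge0$, apply the rule~\eqref{eq:rule}, starting from $v$ instead of $(1,0)$, to all admissible words of length $\ell$. Write the sum of the $p$th powers of the results as $a^p+U_\ell(v)$. Then $U_0=0$ and $U_1(v)=\|v\|^p$, and with $U_{-1}:=0$ we have
\begin{equation}\label{eq:rec}
U_\ell(v)=U_{\ell-2}(vL)+U_{\ell-3}(vJ)+U_{\ell-2}(vR)+2\|v\|^p\qquad(\ell\ge2).
\end{equation}
Consequently
\begin{equation}\label{eq:UW}
U(z,v):=\sum_{\ell\ge0}U_\ell(v)z^\ell=\frac{z(1+z)}{1-z}\,W(z,v),\quad\text{where}\quad W(z,v):=\sum_w\|vw\|^pz^{|w|}.
\end{equation}
For $w\in\{L,R\}^*$ put $q(w):=\|(1,1)w\|$. By the Euclidean algorithm, $(1,1)w$ runs exactly once over the pairs of coprime positive integers, and $G(z)=\sum_{w\in\{L,R\}^*}q(w)^pz^{|w|+3}$. Cutting words at the blocks $J$, we get
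\begin{equation}\label{eq:renewal}
z^3W(z,(1,1))=G(z)+G(z)^2+\cdots.
\end{equation}
Moreover, $(1-z^2)W(z,(1,0))=1+z^2(1+z)W(z,(1,1))$ and $r_F(f_{\ell+1}-1)=1$, so that
\begin{equation}\label{eq:gf}
\sum_{\ell\ge0}S(f_{\ell+1}-1)z^\ell=U(z,(1,0))=\frac1{(1-z)^2}\Big(\frac{1+z}{1-G(z)}-1\Big).
\end{equation}

\subsection{The transfer operator}

Let $\cW$ be the Banach space of even power series $g(s)$ with absolutely summable coefficients, normed by the sum of their absolute values. We view $g$ also as the symmetric homogeneous function $g(a,b):=(a+b)^pg\big(\frac{a-b}{a+b}\big)$, so that $|g(v)|\le\|g\|\,\|v\|^p$. Define
\[
(\cK g)(v):=g(vL)+g(vR),\qquad(\cJ g)(v):=g(vJ),\qquad\cT(z):=1-z^2\cK-z^3\cJ.
\]
As a power series, $\cJ g$ is the constant $2^pg(0)$. For even $j$, the series $\cK s^j=\sum_{i\text{ even}}k_{ji}s^i$ is twice the even part of $2^{-p}(3-s)^{p-j}(1+s)^j$. Hence
\begin{equation}\label{eq:stoch}
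k_{ji}\ge0\quad\text{and}\quad\sum_ik_{ji}=1\qquad\text{whenever }j>\max(p,0),
\end{equation}
while $k_{0i}=2(3/2)^p\binom pi3^{-i}$ and $\sum_ik_{0i}=1+2^p$. In particular $\cK$ is bounded on $\cW$, and $W(z,\cdot)=\cT(z)^{-1}1$ for small $z$. By the binomial theorem, for even $i,j$ we have
\begin{equation}\label{eq:sym}
\binom pjk_{ji}=2[s^it^j]K(s,t)^p=\binom pik_{ij},\quad\text{where}\quad K(s,t):=\frac{3+s+t-st}2.
\end{equation}

\subsection{Roots of a cubic}

\begin{lemma}\label{lem:cubic}
Let $\alpha>0$, $0\le\gamma\le2\alpha$, $\beta\le\alpha+\gamma$, and $\gamma^2<\alpha(\alpha+\beta)$. If $\alpha\xi^3-\beta\xi-\gamma=0$ and $|\xi|\ge1$, then either $\xi>0$, or $\xi=-1$ and $\beta=\alpha+\gamma$.
\end{lemma}

\begin{proof}
If $\xi$ is not real, then the third root is $\xi_0=-2\operatorname{Re}\xi=\gamma/(\alpha|\xi|^2)$. Thus $-\beta/\alpha=|\xi|^2-\xi_0^2\ge1-\gamma^2/\alpha^2$, against the hypothesis. If $\xi=-x\le-1$, then $\beta=\alpha x^2+\gamma/x$, and the right-hand side is strictly increasing for $x\ge1$.
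\end{proof}

\subsection{Singularity analysis}

For $1<r<2$, let $\Omega_r$ be the set of $z\ne\pm1$ with $|z|<r$, $|\arg(1-z)|<3\pi/4$, and $|\arg(1+z)|<3\pi/4$.

\begin{lemma}\label{lem:transfer}
Let $\sigma>1$ and $\tau\ge0$. If $h$ is holomorphic on $\Omega_r$ and satisfies $|h(z)|\le|1-z^2|^{-\sigma}\big(\log(9/|1-z^2|)\big)^{-\tau}$ there, then $[z^\ell]h\ll_{r,\sigma,\tau}\ell^{\sigma-1}(\log\ell)^{-\tau}$ for $\ell\ge2$.
\end{lemma}

\begin{proof}
This is the transfer theorem~\cite[Theorems~VI.3 and~VI.5]{FS}. Its proof bounds Cauchy's integral on a contour that does not depend on $h$, so the constant is uniform.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put $\Lambda(x):=\sum_{1\le k\le x}k^p$ and $m(a,b):=\max(1,\min(a,b))$. Let
\[
\cE(\ell):=\varphi^{p\ell/2}\quad\text{if }p>0,\qquad\cE(\ell):=(\ell+1)/\Lambda(\ell+1)\quad\text{if }p<0.
\]
The function $\cE$ increases from $1$ to infinity. For $p>p_0$ we have $\cE(\ell)\asymp E_p(N)$ when $N\asymp\varphi^\ell$. Part (i) rests on the following estimate.

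\begin{proposition}\label{prop:key}
Let $p>p_0$ and $p\ne0$. There are $\lambda>\max(1,\varphi^{p/2})$ with $G(1/\lambda)=1$ and a function $\psi(v)\asymp\|v\|^p$ with
\begin{equation}\label{eq:psi}
\psi(v)=\lambda^{-2}\psi(vL)+\lambda^{-3}\psi(vJ)+\lambda^{-2}\psi(vR)
\end{equation}
such that, uniformly for $v=v_w$ and $\ell\ge0$,
\[
U_\ell(v)-\psi(v)\lambda^\ell\ll\begin{cases}\|v\|^p\,\theta^\ell&\text{if }p>0,\\ m(v)^p\,\cE(\ell)&\text{if }p<0.\end{cases}
\]
In the first case $\theta$ is a constant with $1<\theta<\varphi^{p/2}$. In the second case the left-hand side is not $o(\cE(\ell))$ for $v=(1,0)$.
\end{proposition}

We first deduce (i) from the proposition, and then prove (ii) and (iii). The proposition itself is proved in Sections~\ref{sec:pole}--\ref{sec:large}.

\subsection{The case $p>p_0$}

For $w$ with binary digits $y_1,y_2,\dots$, let $x_w:=\sum_iy_i\varphi^{-i}$ and $I_w:=[x_w,x_w+\varphi^{-|w|}]$. The interval $I_w$ is tiled, from left to right, by $I_{wL}$, $I_{wJ}$, and $I_{wR}$. By~\eqref{eq:psi}, the masses
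\[
\nu(I_w):=\lambda^{-|w|}\psi(v_w)
\]
are consistent, and by~\eqref{eq:growth} they tend to $0$ uniformly as $|w|\to\infty$. So they define a measure $\nu$ on $[0,1]$ with full support and no atoms. We claim that
\begin{equation}\label{eq:claim}
S(N)=\lambda^\ell\,\nu\big([0,N/(\kappa\varphi^\ell)]\big)+O(\cE(\ell))\qquad(0\le N<f_{\ell+1}).
\end{equation}

Fix $\ell$. For $|w|\le\ell$, the integers whose admissible word of length $\ell$ begins with $w$ are consecutive, and the first of them is $n_w:=[w0^{\ell-|w|}]_F=\kappa\varphi^\ell x_w+O(1)$. Let $\varepsilon(w)$ be the sum of $r_F(n)^p$ over these integers, minus $\lambda^\ell\nu(I_w)$. By Proposition~\ref{prop:key},
\[
\varepsilon(w)\ll\varphi^{p|w|/2}\theta^{\ell-|w|}\quad\text{if }p>0,\qquad\varepsilon(w)\ll m(v_w)^p\cE(\ell)\quad\text{if }p<0.
\]
The difference $D(w):=S(n_w)-\lambda^\ell\nu([0,x_w])$ vanishes for the empty word. As long as the words have length at most $\ell$, it satisfies
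\[
D(wL^k)=D(w),\qquad D(wJ)=D(w)+\varepsilon(wL),\qquad D(wR^k)=D(w)+\varepsilon(w)-\varepsilon(wR^k).
\]
If $p>0$, we read $w$ one block at a time and sum a geometric series to get $D(w)\ll\cE(\ell)$. If $p<0$, we cut $w$ into pieces that are single blocks $J$ or maximal runs of $L$ or of $R$. Two consecutive pieces contain $J$, $LR$, or $RL$, each of which raises the smaller coordinate of $(a,b)$ to $a+b$. Hence $m\gg2^{i/2}$ after $i$ pieces, and again $D(w)\ll\cE(\ell)$.

Every $N<f_{\ell+1}$ is $n_w+O(1)$ for some $w$. Also, an interval of length $O(\varphi^{-\ell})$ meets $O(1)$ intervals $I_{w'}$ with $\ell\le|w'|\le\ell+2$. By~\eqref{eq:rule} and~\eqref{eq:growth}, passing from $n_w$ and $x_w$ to $N$ and $N/(\kappa\varphi^\ell)$ therefore costs $O(\max(1,\varphi^{p\ell/2}))$. This proves~\eqref{eq:claim}.

Apply~\eqref{eq:claim} with $\ell$ and with $\ell+1$, and let $\ell\to\infty$ and $N/(\kappa\varphi^\ell)\to x$. Since $\cE(\ell)=o(\lambda^\ell)$, we find $\nu([0,x])=\lambda\nu([0,x/\varphi])$ for $0\le x\le1$. Hence, for $x>0$, the quantity
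\[
\cM(x):=\lambda^\ell\,\nu\big([0,x/(\kappa\varphi^\ell)]\big)
\]
is the same for all $\ell$ with $\kappa\varphi^\ell\ge x$. It is positive and continuous, and $\cM(\varphi x)=\lambda\cM(x)$. So $\Phi_p(t):=\lambda^{-t}\cM(\varphi^t)$ has period $1$, and~\eqref{eq:claim} with the least possible $\ell$ is the formula in (i).

If $\Phi_p$ were constant, then $\nu$ would have a positive continuous density on $I_R=[1/\varphi,1]$. The intervals $I_{RL^k}$ would then give $k^p\lambda^{-2k}\asymp\varphi^{-2k}$, which is impossible for $p\ne0$.

We turn to the sharpness of the error. For $p<0$ and $N=f_{\ell+1}-1$, we have
\[
S(N)-\cM(N)=U_\ell(1,0)-\psi(1,0)\lambda^\ell+O(1),
\]
and the last assertion of Proposition~\ref{prop:key} applies.

For $p>0$, take $w=(RL)^k$, so that $v_w=(f_{2k},f_{2k-1})$. Let $\ell=4k+h$ with $h$ large, and let $N:=n_{wJ}-1$. The word of $N$ is $wLR\cdots R$ or $wLR\cdots R1$, whence $r_F(N)=\|v_w\|$. The interval $[N,N+1]/(\kappa\varphi^\ell)$ lies inside $I_w$ and contains some $I_{ww'}$ with $|w'|=h+O(1)$. Each block of $w'$ increases the norm by at least $f_{2k-1}$. Therefore
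\[
\cM(N+1)-\cM(N)\gg\|v_{ww'}\|^p\gg h^p\|v_w\|^p,
\]
uniformly in $h$ and $k$. Fix $h$ so large that the left-hand side is at least $2\|v_w\|^p$. Then $S-\cM$ changes by at least $\|v_w\|^p\gg N^{p/2}$ between $N$ and $N+1$, for every $k$. This completes the deduction of (i).

\subsection{The case $p\le p_0$}

Write $G(z)=\sum_kg_kz^k$. Suppose that $w=w_1L^kw_2\in\{L,R\}^*$, where $L^k$ is a maximal run. Then $(1,1)w_1=(a,b)$ with $b\ge a$, and $\|(x,y)w_2\|=a'x+b'y$ with $a'\ge b'$. Hence
\[
q(w)\ge kba'\ge k\,q(w_1)q(w_2)/4,
\]
and the same bound holds for runs of $R$. Summing over words with a marked run gives $G'(1)\ll1+\sum_kk^{p+1}<\infty$. Next, if the run lengths $k_i$ have sum $k$, then $k\min(k,\ell)\le\sum_ik_i\min(k_i,\ell)+2\sum_{i<j}k_ik_j$. Marking one or two runs, we obtain for $p=p_0\in(-3,-2)$ that
\begin{equation}\label{eq:moment}
\sum_kk\min(k,\ell)g_k\ll\sum_kk^{p+1}\min(k,\ell)+\Big(\sum_kk^{p+1}\Big)^2\ll\ell^{3+p}.
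\end{equation}

Since $S$ is increasing, it suffices to prove the formulas in (ii) and (iii) for $N=f_{\ell+1}-1$.

If $p<p_0$, then $Y(z):=(1+z)/(1-G(z))-1$ has nonnegative coefficients and $Y'(1)<\infty$. So~\eqref{eq:gf} gives $S(N)=Y(1)\ell+O(1)$, which is (iii). The error is not $o(1)$, because $r_F(n)=1$ infinitely often.

If $p=p_0$, put $Z_i:=\sum_k\max(k-i-1,0)g_k$ and $Z(z):=\sum_iZ_iz^i$. Then $(1-z)Z(z)=G'(1)-(1-G(z))/(1-z)$, and~\eqref{eq:gf} becomes
\[
U(z,(1,0))=\frac{1+z}{G'(1)(1-z)^3}-\frac1{(1-z)^2}+\frac{(1+z)Z(z)}{G'(1)(1-z)(1-G(z))}.
\]
The first two terms contribute $\ell^2/G'(1)+O(\ell)$. As $G(1)=1$, the coefficients of $1/(1-G)$ lie in $[0,1]$. By~\eqref{eq:moment}, the last term therefore contributes $O\big(\ell\sum_{i\le\ell}Z_i\big)=O(\ell^{4+p})$, which proves (ii).

On the other hand, $q(L^k)=k+2$ implies $Z_i\gg(i+1)^{2+p}$, and we have $1-G(z)\le G'(1)(1-z)$ on $(0,1)$. So the last term is $\gg(1-z)^{-5-p}$ as $z\to1^-$, and its coefficients are not $o(\ell^{4+p})$.

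\subsection{Reduction to the location of poles}\label{sec:pole}

It remains to prove Proposition~\ref{prop:key}. We shall establish the following statement.
\begin{itemize}
\item[(P)] The $\cW$-valued function $W(z,\cdot)$ is meromorphic for $|z|<1$. Counting multiplicities, it has at most one pole with $|z|<1$ if $p<0$, and at most one pole with $|z|\le\varphi^{-p/2}$ if $p>0$.
\end{itemize}
Assume (P), let $p>p_0$, and put $z_0:=\min(1,\varphi^{-p/2})$. Then $1<G(z_0)\le+\infty$. For $p<0$ this follows from the definition of $p_0$. For $p>0$ it holds because an alternating word of $k$ blocks $L,R$ has $q(w)=f_{k+2}$.

By~\eqref{eq:renewal} and monotone convergence, $W(z,(1,1))$ has radius of convergence $1/\lambda<z_0$. By Pringsheim's theorem, $1/\lambda$ is the pole allowed by (P). Letting $z\to(1/\lambda)^-$ in~\eqref{eq:renewal} shows that $G(1/\lambda)=1$.

By~\eqref{eq:UW}, there is $\psi\in\cW$ with $\psi(1,1)>0$ such that $U(z,\cdot)-\psi/(1-\lambda z)$ is holomorphic at $1/\lambda$. Thus $\psi(v)=\lim_\ell\lambda^{-\ell}U_\ell(v)\ge0$, and~\eqref{eq:rec} gives~\eqref{eq:psi}. In turn,
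\[
\lambda^{-3}\psi(1,1)\|v\|^p\le\psi(v)\le\|\psi\|\,\|v\|^p.
\]
If $p>0$, then $U(z,\cdot)-\psi/(1-\lambda z)$ is holomorphic on a disc of radius greater than $\varphi^{-p/2}$. Cauchy's inequality then finishes the proof of Proposition~\ref{prop:key}. For $p<0$ we also need the behavior on the unit circle.

\subsection{Negative exponents}

Let $p<0$. The matrix $P_{ji}:=k_{ji}-2^p\delta_{j0}\delta_{i0}$ of $\cK-\cJ$, indexed by the even integers $i,j\ge0$, is stochastic. By~\eqref{eq:sym}, it is reversible for the weights $\pi_j:=\binom pj>0$. Hence it acts as a self-adjoint contraction on $\ell^2(\pi)$. The expansion
\[
K(s,t)^p=2^p\sum_{h\ge0}\Big|\binom ph\Big|\,4^{-h}(1-s)^h(1-t)^h
\]
shows that the matrix $(k_{ji})$ is positive semidefinite on this space. So the spectrum of $P$ lies in $[-2^p,1]$.

Let $H_{ji}(u)$ be the entries of $(1-uP)^{-1}$, let $H(u):=H_{00}(u)$, and let $H(u,v)$ be the homogeneous function attached to $\sum_iH_{0i}(u)s^i$. For $|u|<1$ this series is $(1-u(\cK-\cJ))^{-1}1\in\cW$. Since $\cT(z)=1-z^2(\cK-\cJ)-z^2(1+z)\cJ$, we get
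\begin{equation}\label{eq:Delta}
W(z,v)=\frac{H(z^2,v)}{\Delta(z)},\quad\text{where}\quad\Delta(z):=1-2^pz^2(1+z)H(z^2).
\end{equation}

Suppose that $\Delta(z)=0$, $|z|\le1$, and $z\ne\pm1$. Then the nonzero vector $\mu_j:=H_{j0}(z^2)$ of $\ell^2(\pi)$ satisfies $\mu_j=z^2\sum_ik_{ji}\mu_i+2^pz^3\delta_{j0}\mu_0$. Taking the inner product with $\mu$, we see that $\xi=1/z$ is a root of $\alpha\xi^3-\beta\xi-\gamma$, where
\[
\alpha=\|\mu\|^2,\qquad\gamma=2^p|\mu_0|^2<\alpha,\qquad0\le\beta=\langle P\mu,\mu\rangle+\gamma\le\alpha+\gamma.
\]
Lemma~\ref{lem:cubic} gives $0<z<1$. As $\Delta'<0$ on $(0,1)$, this proves (P).

Now let $p_0<p<0$. For $0<u<1$, reversibility and the Markov property at the first visit to $0$ give $H_{0i}(u)=\pi_iH_{i0}(u)\le\pi_iH(u)$. Hence
\[
(a+b)^pH(u)\le H(u,(a,b))\le2^{p-1}(a^p+b^p)H(u).
\]
The equation $H(u,\cdot)=1+u(\cK-\cJ)H(u,\cdot)$ at the point $(k,1)$ reads
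\[
H(u,(k,1))-uH(u,(k+1,1))=(k+1)^p+u\big(H(u,(k,k+1))-(2k+2)^pH(u)\big).
\]
The last bracket lies between $0$ and $2^{p-1}(k^p-(k+1)^p)H(u)$. Multiplying by $u^{k-1}$ and summing over $k\ge1$, we obtain
\[
0\le2^pH(u)-\sum_{k\ge1}(k+1)^pu^{k-1}\le2^{p-1}H(u).
\]
Therefore $H(u)\asymp\Lambda(1/(1-u))$.

Take $1<r<2$ with $r^2<2^{-p}$. On $\Omega_r$, the operator $(1-z^2P)^{-1}$ is holomorphic and has norm $O(1/|1-z^2|)$. For $-1<s<1$, the vector $(s^i)_i$ has norm at most $(1-s^2)^{p/2}$ in $\ell^2(\pi)$. So $H(z^2,(a,b))\ll(ab)^{p/2}/|1-z^2|$ for $a,b\ge1$. The only other vector $v_w$ is $(1,0)$, for which $H(z^2,(1,0))=1/(1-z^2)$. Thus
\begin{equation}\label{eq:Hbound}
H(z^2,v_w)\ll m(v_w)^p/|1-z^2|\qquad(z\in\Omega_r).
\end{equation}

By the spectral theorem, $H(z^2)=z^{-2}\int(y+1-x)^{-1}d\sigma(x)$, where $y:=z^{-2}-1$ and $\sigma$ is a probability measure on $[-2^p,1]$. For $z\in\Omega_r$ close to $\pm1$, the numbers $y+1-x$ lie in a sector of opening $4\pi/5$ and have modulus $\asymp|y|+1-x$. Hence
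\[
|H(z^2)|\asymp H\big(1/(1+|y|)\big)\asymp\Lambda\big(1/|1-z^2|\big).
\]
It follows that $\Delta(z)\to1$ as $z\to-1$, and that
\begin{equation}\label{eq:Delta1}
|\Delta(z)|\asymp\Lambda\big(1/|1-z|\big)\qquad(z\to1,\ z\in\Omega_r).
\end{equation}
Indeed, \eqref{eq:Delta1} is clear for $p\ge-1$, when $\Lambda$ is unbounded. For $p<-1$, dominated convergence shows that $\Delta$ has a finite limit at $1$. This limit is negative, because $\Delta$ decreases on $(0,1)$ and vanishes at $1/\lambda$.

After decreasing $r$, the only zero of $\Delta$ in $\overline{\Omega}_r\setminus\{\pm1\}$ is $1/\lambda$. For $v=v_w$, the function $U(z,v)-\psi(v)/(1-\lambda z)$ is then holomorphic on $\Omega_r$. By~\eqref{eq:UW} and~\eqref{eq:Delta}--\eqref{eq:Delta1}, near $1$ it is
\[
\ll m(v)^p\,|1-z|^{-2}/\Lambda\big(1/|1-z|\big),
\]
and elsewhere it is $\ll m(v)^p$ (use the maximum principle near $1/\lambda$). Now $\Lambda(x)$ has order $x^{1+p}$, $\log x$, or $1$, according as $p>-1$, $p=-1$, or $p<-1$. So Lemma~\ref{lem:transfer} gives the bound in Proposition~\ref{prop:key}.

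Finally, $U(z,(1,0))=z(1-z)^{-2}/\Delta(z)$. By~\eqref{eq:Delta1}, its modulus has the same order as $\sum_\ell\cE(\ell)z^\ell$ when $z\to1^-$. Hence the bound cannot be improved to $o(\cE(\ell))$. Proposition~\ref{prop:key} is now proved for $p<0$.

\subsection{Positive exponents: a finite determinant}

Let $p>0$ and $|z|<1$, and let $\cI$ be the set of even integers in $[0,p]$. A bounded sequence $\mu=(\mu_0,\mu_2,\dots)$ defines a functional on power series with absolutely summable coefficients: put $\mu(s^j):=\mu_j$ for even $j$, and $\mu(s^j):=0$ for odd $j$. Call $\mu$ \emph{harmonic} if $\mu(\cT(z)s^j)=0$ for all even $j>p$, that is, if $\mu_j=z^2\sum_ik_{ji}\mu_i$ for these $j$. By~\eqref{eq:stoch} and the contraction principle, every $x\in\mathbb{C}^{\cI}$ has a unique harmonic extension $\mu$. It depends holomorphically on $z$ and obeys the maximum principle
\begin{equation}\label{eq:max}
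|\mu_j|\le|z|^2\max_{i\in\cI}|\mu_i|\qquad(j>p).
\end{equation}
Define a matrix $C(z)$ by $(C(z)x)_j:=\mu(\cT(z)s^j)$ for $j\in\cI$. In the transpose of $\cT(z)$, it is the Schur complement of the invertible block indexed by $j>p$. Hence $\det C(z)\cdot\cT(z)^{-1}$ extends holomorphically to $|z|<1$, and (P) follows from:
\begin{itemize}
\item[(D)] Counting multiplicities, $\det C(z)$ has at most one zero with $|z|\le\varphi^{-p/2}$.
\end{itemize}
From now on we put $M:=(2/\varphi^{3/2})^p<1$.

We first prove (D) for $0<p<2$. Here $\cI=\{0\}$ and, taking $\mu_0=1$,
\begin{equation}\label{eq:small}
C(z)=\big(1-2(3/2)^pz^2-2^pz^3\big)-z^2\sum_{i\ge2}k_{0i}\mu_i.
\end{equation}
The numbers $k_{0i}$ with $i\ge2$ have a common sign, and their sum is $(3/2)^ph(p)$, where $h(p):=(2/3)^p+(4/3)^p-2$. The function $h$ is convex, with $h(0)=0$, $h'(0)=\log(8/9)$, and $h(2)=2/9$. So $|h(p)|\le0.118p$. Put $\beta_0:=2(3/(2\varphi))^p$. On the circle $z=\varphi^{-p/2}e^{i\vartheta}$, the last term of~\eqref{eq:small} has modulus at most $0.059p\beta_0$.

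With $x=\cos\vartheta$, the squared modulus of the cubic in~\eqref{eq:small} is
\[
(1+M-\beta_0)^2+(1+x)\big(4\beta_0(1-x)-2M(2x-1)^2+2\beta_0M\big).
\]
The last bracket is concave in $x$. At $x=1$ it equals $2M(\beta_0-1)>0$. At $x=-1$ it equals $2M(4\beta_0/M+\beta_0-9)$, which is positive because $4\beta_0/M+\beta_0$ decreases with $p$ and equals $9$ at $p=2$. Hence the cubic has modulus at least
\[
1+M-\beta_0\ge2\sqrt M-\beta_0=\beta_0\big((8\sqrt\varphi/9)^{p/2}-1\big)>0.061p\beta_0.
\]
By Lemma~\ref{lem:cubic} with $(\alpha,\beta,\gamma)=(1,\beta_0,M)$, all zeros of the cubic inside the circle are positive. So it has at most one there, counting multiplicities. Rouch\'e's theorem gives (D).

\subsection{Exponents $p\ge2$}\label{sec:large}

For a harmonic sequence $\mu$, define
\[
\alpha:=\sum_{j\text{ even}}\binom pj|\mu_j|^2,\qquad\beta:=\varphi^{-p}\sum_{i,j\text{ even}}\binom pjk_{ji}\mu_i\overline{\mu_j},\qquad\gamma:=M|\mu_0|^2.
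\]
The series converge absolutely, and $\beta$ is real by~\eqref{eq:sym}. If $\mu$ extends $x$ and $\xi:=1/(z\varphi^{p/2})$, then
\begin{equation}\label{eq:form}
Q_\xi(x):=\xi^2\sum_{j\in\cI}\binom pj\overline{x_j}\,(C(z)x)_j=\alpha\xi^2-\beta-\gamma/\xi.
\end{equation}
Put
\[
c:=\varphi^{-3}=\sqrt5-2,\qquad A:=(2/\sqrt5)^p,\qquad B:=(1+c^2)^{-p},
\]
and note that $M^2=(1-c^2)^p\le B$ and $A=BM^2$. For every integer $j\ge0$, let
\[
u_j(s):=B^{1/2}(1+cs)^{p-j}(c-s)^j=\sum_{i\ge0}u_{ji}s^i.
\]

\begin{lemma}\label{lem:forms}
Let $p\ge2$ and $|z|\le\varphi^{-p/2}$, and let $\mu\ne0$ be harmonic. Then $\alpha>0$, $\gamma\le2\alpha$, and
\[
\text{\rm(a) }\ \beta+\gamma<\alpha\ \text{ if }\mu(u_0)=0;\qquad\text{\rm(b) }\ \gamma^2<\alpha(\alpha+\beta);\qquad\text{\rm(c) }\ \beta<\alpha+\gamma.
\]
\end{lemma}

Let us see why this implies (D). Note that $C(0)$ is the identity. If $0<|z|\le\varphi^{-p/2}$ and $C(z)x=0$ with $x\ne0$, then~\eqref{eq:form}, (b), (c), and Lemma~\ref{lem:cubic} show that $\xi$ is real and $\xi\ge1$.

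For real $\xi\ge1$, the matrix $\xi^2\operatorname{diag}\big(\binom pj\big)C(z)$ of $Q_\xi$ is real and symmetric by~\eqref{eq:sym}. When we differentiate~\eqref{eq:form} in $\xi$, the variation of $\mu$ contributes nothing, because $\partial\mu/\partial\xi$ vanishes on $\cI$ while $\mu(\cT(z)s^j)$ vanishes off $\cI$. Thus $\partial Q_\xi/\partial\xi=2\alpha\xi+\gamma/\xi^2$ is positive definite. By (a), the form $Q_1$ has at most one nonpositive eigenvalue. So only the least eigenvalue of $Q_\xi$ can vanish for $\xi\ge1$. It does so at most once, and with positive derivative. This gives (D).

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
\emph{Step 1: the negative part of $\alpha$.}
Write $p=n+d$ with $n:=\lfloor p\rfloor\ge2$. We have $\binom pj\ge1$ for $j\le n$, and $(-1)^{j-n-1}\binom pj\ge0$ for $j>n$. The identities $\sum_{j\le k}(-1)^j\binom pj=(-1)^k\binom{p-1}k$ and $\sum_j(-1)^j\binom pj=0$ give
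\[
\sum_{j>n}\Big|\binom pj\Big|\le d,\qquad\tau:=\sum_{j>n+1}\Big|\binom pj\Big|\le\frac{d(1-d^2)}{2(n+1)}\le\frac1{5(n+1)}.
\]
Table~\ref{tab:eta} defines three error terms and lists upper bounds for them. For $\eta_3$ we use that $A\varphi^{-p}=(0.5527\ldots)^p$, so that $\eta_3$ increases with $d$ for fixed $n$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
&$n=2$&$n=3$&$n\ge4$\\
\midrule
$\eta_1:=2\tau\varphi^{-2p}$&$0.020$&$0.006$&$0.002$\\
$\eta_2:=4\tau\,(0.691)^p$&$0.128$&$0.066$&$0.037$\\
$\eta_3:=0.66\,dA\varphi^{-p}$&$0.112$&$0.062$&$0.035$\\
\bottomrule
\end{tabular}
\caption{Upper bounds for the error terms. All three vanish when $p$ is an integer.}\label{tab:eta}
\end{table}

We use the inner product $\langle\mu,\mu'\rangle:=\sum_{i\text{ even}}|\binom pi|\mu_i\overline{\mu'_i}$, ignoring coordinates of weight zero, and we normalize $\|\mu\|=1$. By~\eqref{eq:max}, we have $|\mu_j|\le1$ for all $j$, and $|\mu_j|\le\varphi^{-p}$ for $j>p$. Hence
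\begin{equation}\label{eq:alpha}
\alpha\ge1-\eta_1\ge0.98,\qquad\text{and }\alpha=1\text{ if $n$ is odd}.
\end{equation}
In particular, $\gamma\le1\le2\alpha$.

\smallskip
\emph{Step 2: $\beta$ as an alternating sum of squares.}
We have
\[
K(s,t)=\frac{\varphi}{1+c^2}\big((1+cs)(1+ct)-\varphi^{-2}(c-s)(c-t)\big),
\]
and so $K(s,t)^p=\varphi^p\sum_j\binom pj(-\varphi^{-2})^ju_j(s)u_j(t)$. For $j>n$, the series $u_j(-s)$ has nonnegative coefficients. Since $(1+c)/(1-c)=\varphi$, their sum is $u_j(-1)=(A\varphi^{-p})^{1/2}\varphi^j$. Thus the expansion of $K^p$ converges in the $\ell^1$ norm of the coefficients, and
\[
|\mu(u_j)|\le\frac{u_j(-1)+u_j(1)}2=\frac{(A\varphi^{-p})^{1/2}\varphi^j}2\big(1+(-1)^j\varphi^{p-2j}\big)\qquad(j>n).
\]
The last bracket is at most $1+\varphi^{-4}$, whose square is less than $1.32$.

For $0\le j\le n$, let $e_j$ be the vector that represents the functional $\mu\mapsto\big(2\binom pj\big)^{1/2}\varphi^{-j}\mu(u_j)$. By~\eqref{eq:sym},
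\begin{equation}\label{eq:beta}
\beta=\sum_{j=0}^n(-1)^j|\langle\mu,e_j\rangle|^2+\beta_\infty,\quad\text{where }|\beta_\infty|\le\eta_3,\text{ and }\beta_\infty\le0\text{ if $n$ is even}.
\end{equation}

\smallskip
\emph{Step 3: the vectors $e_j$.}
The series $\sum_j\binom pju_j(s)t^j=B^{1/2}(1+cs+ct-st)^p$ is symmetric in $s$ and $t$, so $\binom pju_{ji}=\binom piu_{ij}$. Thus the $i$th coordinate of $e_j$ is
\[
\operatorname{sgn}\Big(\binom pi\Big)\sqrt2\,\binom pj^{-1/2}\varphi^{-j}u_{ij}.
\]
Moreover, $\sum_iu_{ji}u_i(s)=B^{1/2}(1+cs)^pu_j\big(\frac{c-s}{1+cs}\big)=s^j$ for small $s$. This gives the orthogonality relation $\sum_{i\ge0}\binom piu_{ij}u_{ik}=\binom pj\delta_{jk}$. Also, for $i>n$,
\begin{equation}\label{eq:row}
\sum_j|u_{ij}|\varphi^{-j}=u_i(-1/\varphi)=B^{1/2}(1-\varphi^{-4})^p\le(0.691)^{p/2}.
\end{equation}
To bound $\|\sum_jt_je_j\|^2$, extend the sum that defines it to all $i\ge0$, and replace $|\binom pi|$ by $\binom pi$. The replacement affects only terms with $i>n+1$, which we estimate by~\eqref{eq:row}. We obtain
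\begin{equation}\label{eq:bessel}
\Big\|\sum_{j=0}^nt_je_j\Big\|^2\le2\sum_{j=0}^n\varphi^{-2j}|t_j|^2+\eta_2\max_{j\le n}\binom pj^{-1}|t_j|^2.
\end{equation}
Since $2\varphi^{-4}<0.292$ and $2\varphi^{-2}<0.764$, duality yields
\begin{equation}\label{eq:dual}
\sum_{j\ge2\text{ even}}|\langle\mu,e_j\rangle|^2\le0.292+\eta_2,\qquad\sum_{j\text{ odd}}|\langle\mu,e_j\rangle|^2\le0.764+\eta_2.
\end{equation}
If $n=2$, the second sum has only the term $j=1$, and $\binom p1\ge2$, so there we may halve $\eta_2$.

Finally, we have $u_{i0}=B^{1/2}c^i$ and $B^{1/2}(u_j(c)+u_j(-c))=\delta_{j0}+2^{-j}A$. Replacing $|\binom pi|$ by $\binom pi$ in the definition of $\langle e_0,e_j\rangle$ and using~\eqref{eq:row}, we find
\begin{equation}\label{eq:gram}
\langle e_0,e_j\rangle=\delta_{j0}+\binom pj^{1/2}(2\varphi)^{-j}A+\varepsilon_j,\qquad\eta_0:=\sum_{j=0}^n|\varepsilon_j|\le4\tau c^{n+2}\le0.0012A.
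\end{equation}

\smallskip
\emph{Step 4: proof of (a) and (b).}
As $B^2/A=(1-c^4)^{-p}>1.006$, we have $\|e_0\|^2\le1+B^2$. The coordinate of index $0$ of $e_0$ is $\sqrt{2B}$, so the rest of $e_0$ has norm at most $1-B$. Put $x:=|\mu_0|^2$ and $y:=|\langle\mu,e_0\rangle|$. Then $\sqrt{2Bx}\le y+(1-B)\sqrt{1-x}$. Since $\gamma\le\sqrt B\,x$, it follows that
\begin{equation}\label{eq:gamma}
\sqrt2\,\gamma\le y\sqrt x+(1-B)\sqrt{x(1-x)}.
\end{equation}
If $y=0$, then $\gamma<0.354$, and $\beta\le0.292+\eta_2+\eta_3\le0.532$ by~\eqref{eq:beta} and~\eqref{eq:dual}. This proves (a).

By~\eqref{eq:alpha}, \eqref{eq:beta}, \eqref{eq:dual}, and Table~\ref{tab:eta}, we have $\alpha+\beta\ge y^2+\chi$, where $\chi:=0.04$ if $n\le3$ and $\chi:=0.16$ if $n\ge4$. Note that $B>0.8$ when $n\le3$. If $B<0.15$, then $\gamma^2\le B<0.98\chi$, and (b) holds. Otherwise $(1-B)^2\le5\chi$, and the Cauchy--Schwarz inequality in~\eqref{eq:gamma} gives
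\[
2\gamma^2\le(y^2+\chi)\big(x+5x(1-x)\big)\le1.8(\alpha+\beta).
\]
This proves (b).

\smallskip
\emph{Step 5: proof of (c).}
Let $\eta:=\eta_1$ if $n$ is even and $\eta:=\eta_3$ if $n$ is odd. By~\eqref{eq:alpha} and~\eqref{eq:beta},
\[
\beta-\alpha\le\sum_{j\in\cI}|\langle\mu,e_j\rangle|^2-(1-\eta).
\]
Multiply the coordinate of index $0$ of $\mu$ by $\sqrt{1+M}$, and divide that of each $e_j$ by the same number. The products $\langle\mu,e_j\rangle$ do not change, and $\|\mu\|^2$ becomes $1+\gamma$. So it suffices to show that the Gram matrix $\Gamma$ of the modified vectors $e_j$, $j\in\cI$, has norm less than $1-\eta$.

Define $\omega$ by $2MB/(1+M)=(1+\omega)A$. Then
\[
\frac2M\ge\omega=\frac{(2+M)(1-M)}{M(1+M)}\ge\frac32\log\frac1M\ge0.043p.
\]
By~\eqref{eq:gram}, up to the errors $\varepsilon_j$, which form a matrix of norm at most $\eta_0$, the matrix $\Gamma$ equals
\[
\begin{pmatrix}1-\omega A&h^{\mathsf T}\\ h&\Gamma'\end{pmatrix},\quad\text{where}\quad h_j:=A\binom pj^{1/2}\varphi^{-j}\big(2^{-j}-c^j-\omega c^j\big)\quad(j\in\cI,\ j\ge2).
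\]
Here $\|\Gamma'\|\le0.292+\eta_2$ by~\eqref{eq:bessel}. Hence it is enough to prove that
\begin{equation}\label{eq:goal}
\frac{\|h\|^2}{\omega A}<\Big(1-\frac{\eta+\eta_0}{\omega A}\Big)\big(0.708-\eta-\eta_0-\eta_2\big),
\end{equation}
with both factors on the right positive.

We begin with the right-hand side. We have $\eta_0\le0.001$ and $\eta_0/(\omega A)\le0.014$. For even $n$, the bound $\tau\le1/(5n+5)$ shows that $\eta/(\omega A)$ is at most $0.29$ if $n=2$, and at most $0.02$ if $n\ge4$. For odd $n$, we have $\eta/(\omega A)\le0.66\,d\varphi^{-p}/(0.043p)$. This increases with $d$, so it is at most $0.57$ if $n=3$, and at most $0.15$ if $n\ge5$. By Table~\ref{tab:eta}, the right-hand side of~\eqref{eq:goal} is therefore at least
\[
0.416\cdot0.517>0.21\quad\text{if }n\le3,\qquad0.836\cdot0.635>0.53\quad\text{if }n\ge4.
\]

For the left-hand side, write $A=e^{-\sigma_1p}$ and $A/M=e^{-\sigma_2p}$, where $\sigma_1=0.11157\ldots$ and $\sigma_2=0.08290\ldots$\,. For even $j\ge2$ we have
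\[
\varphi^{-2j}(2^{-j}-c^j)^2\le\tfrac12\sigma_1^j,\qquad\varphi^{-2j}c^{2j}\le0.066\,\sigma_2^j.
\]
The first inequality is checked directly for $j=2,4$, and follows from $(2\varphi)^{-2}<0.86\sigma_1$ for $j\ge6$. The second follows from its case $j=2$. We now use $\binom pj\le p^j/j!$ for $j\le n$, the inequality $(X-Y)^2\le X^2+Y^2$ for $X,Y\ge0$, and the identity $e^{-t}(\cosh t-1)=(1-e^{-t})^2/2$. They give
\begin{align*}
\frac{\|h\|^2}{\omega A}&\le\frac A{2\omega}\big(\cosh(\sigma_1p)-1\big)+0.066\,\frac{2A}M\big(\cosh(\sigma_2p)-1\big)\\
&\le(1-A)^2\Big(\frac1{0.172p}+0.066\Big).
\end{align*}
The function $(1-e^{-t})^2/t$ increases on $(0,1]$. So for $p\le4$ the last expression is at most its value at $p=4$, which is less than $0.2$. In general $(1-e^{-t})^2=\big(\int_0^te^{-u}du\big)^2\le t/2$, so the expression is at most $\sigma_1/0.344+0.066<0.4$. This proves~\eqref{eq:goal}, and hence (c).
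\end{proof}

Statement (D) now holds for every $p>0$. This finishes the proofs of Proposition~\ref{prop:key} and of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:lambda}}\label{sec:lambda}

We keep the notation of Section~\ref{sec:large} and let $p\to+\infty$. Put $\xi:=\lambda_p\varphi^{-p/2}>1$ and
\[
\rho:=MB=\big(\varphi^{3/2}/\sqrt5\big)^p=(0.920\ldots)^p.
\]
The theorem is equivalent to $\xi^2=1+(2+o(1))\rho$. Note that $A$, $\eta_0$, $\eta_1$, $\eta_2$, and $\eta_3$ are all $o(\rho)$.

Since $1/\lambda_p$ is a pole of $W$, the matrix $C(1/\lambda_p)$ is singular. Let $\mu$ be the harmonic extension of a vector in its kernel, with $\|\mu\|=1$. Let $e_*:=(\sqrt M,0,0,\dots)$, so that $\gamma=|\langle\mu,e_*\rangle|^2$. Let $\Gamma$ now be the Gram matrix of the unmodified vectors $e_j$, $j\in\cI$, together with $e_*$. By~\eqref{eq:form}, \eqref{eq:alpha}, and~\eqref{eq:beta},
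\[
(1-\eta_1)\xi^2\le\beta+\gamma\le\|\Gamma\|+\eta_3.
\]
Split off the row and column of $e_0$, writing $\Gamma=\left(\begin{smallmatrix}\Gamma_{00}&h^{\mathsf T}\\ h&\Gamma'\end{smallmatrix}\right)$. We have $h_*^2=2\rho$. By~\eqref{eq:gram}, we also have $1\le\Gamma_{00}=1+o(\rho)$ and
\[
\sum_{j\ge2}h_j^2\ll A^2\big(1+(2\varphi)^{-2}\big)^p=(0.876\ldots)^p=o(\rho).
\]
By~\eqref{eq:bessel} and $\|e_*\|^2=M=o(1)$, we get $\|\Gamma'\|\le1/2$ for large $p$, and
\[
h^{\mathsf T}\Gamma'h=\Big\|h_*e_*+\sum_{j\ge2}h_je_j\Big\|^2=o(\rho).
\]
Therefore
\[
\|\Gamma\|=\Gamma_{00}+h^{\mathsf T}\big(\|\Gamma\|-\Gamma'\big)^{-1}h\le\Gamma_{00}+h^{\mathsf T}(1+2\Gamma')h=1+(2+o(1))\rho.
\]
This gives $\xi^2\le1+(2+o(1))\rho$, and in particular $\xi^p\to1$.

For the reverse inequality, we keep in $G_p(1/\lambda_p)=1$ only the two alternating words of $k$ blocks, for each $k\ge p$. They have $q(w)=f_{k+2}\ge\varphi^{k+3}(1-\varphi^{-2p})/\sqrt5$. Hence
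\[
1\ge2\rho\,(1-\varphi^{-2p})^p\sum_{k\ge p}\xi^{-2k-3}=\frac{(2+o(1))\rho}{\xi^2-1},
\]
and the theorem follows.

\end{document}
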